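# Relatively convex subgroups and the first ℓ²-Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín, Dicks and Šunić proved that maximal cyclic subgroups of free groups, and more generally maximal $m$-generated subgroups, are left relatively convex. We extend this to all left-orderable groups: every subgroup that is maximal subject to an upper bound on its first $\ell^2$-Betti number is left relatively convex. The main step is to show that $\ell^2(G)$ has a $G$-invariant vector space order whenever $G$ is left-orderable. We also extend the Chen–Lodha stacking theorem to subgroups of higher rank. Finally, we prove that a group with positive first $\ell^2$-Betti number has no isolated left orders, which answers a question of Alonso and Brum.

## 1. Introduction

All orders are total. A subgroup $H\le G$ is *(left) relatively convex* if $G/H$ has a $G$-invariant order. For left-orderable $G$, this means that $H$ is convex in some left order of $G$. Every subgroup lies in a smallest relatively convex subgroup, which we call its *hull*.

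We write $\beta(G)\in[0,\infty]$ for the first $\ell^2$-Betti number of $G$, and $\mathcal U(G)$ for the algebra of operators affiliated with its von Neumann algebra. Groups need not be countable.

### Previous results

Antolín, Dicks and Šunić [ADS] proved a relative form of the Burns–Hale theorem [BH]. They deduced that maximal $m$-generated subgroups of $G$ are relatively convex, provided that every finitely generated subgroup of $G$ is $m$-generated or maps onto $\mathbb Z^{m+1}$. This covers free groups for every $m$, extending a result of Duncan and Howie [DH]. For $m=1$ it also covers right-angled Artin groups, hyperbolic surface groups and locally residually torsion-free nilpotent groups. The published version of [ADS] treats maximal $m$-generated subgroups of surface groups as well, with some exceptions. All these groups have many homomorphisms onto $\mathbb Z$, whereas a left-orderable group can be perfect.

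Chen and Lodha [CL] went beyond this setting in their solution of the Wiegold problem. Let $A,B$ be countable left-orderable groups, and let $w\in A*B$ be cyclically reduced, of length at least two, and not a proper power. They construct a *relative stacking* of $w$. This is an action on the line, together with a point fixed by $w$ whose images under the nonempty prefixes of $w$ are distinct. It is a finite form of the relative convexity of $\langle w\rangle$.

### New results

**Theorem A.** *Let $G$ be a left-orderable group, let $H\le G$, and let $K$ be the hull of $H$. Then*
$$\beta(K)\le\beta(H).$$
*In particular, for every real $t\ge0$, every subgroup of $G$ that is maximal subject to $\beta\le t$ is relatively convex.*

A nontrivial free group of rank $r$ has $\beta=r-1$. So for free $G$ and $t=m-1$, the last statement is exactly the theorem of [ADS] on maximal $m$-generated subgroups. Theorem A rests on the following result.

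**Theorem B.** *Let $G$ be left-orderable. Let $V$ be a direct product of copies of $\ell^2(G)$, or any left $\mathcal U(G)$-module. Then $V$ has a $G$-invariant order making it an ordered real vector space.*

*Consequently, if a group $\Gamma$ acts on $V$ through a homomorphism $\Gamma\to G$, then the zero set of every cocycle $\Gamma\to V$ is relatively convex in $\Gamma$.*

Theorem B also gives a local criterion.

**Theorem C.** *Let $H$ be a subgroup of any group $\Gamma$. Suppose that, for every nonempty finite $X\subseteq\Gamma\setminus H$, the group $K=\langle H,X\rangle$ has a homomorphism $\pi$ to a left-orderable group $Q$, and a nonzero cocycle that takes values in a $\mathcal U(Q)$-module and vanishes on $H$. Then $H$ is relatively convex.*

*In particular, $H$ is relatively convex if $\Gamma$ is left-orderable and $\beta(\langle H,X\rangle)>\beta(H)$ for all such $X$.*

The quotient conditions in [ADS, Remark 6] are the special case in which $\pi$ kills $H$ and the cocycle is $k\mapsto1-\pi(k)$.

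The next statement covers the maximal cyclic subgroups of all the families from [ADS] listed above, since those groups are bi-orderable.

**Corollary D.** *Let $C$ be a maximal cyclic subgroup of a left-orderable group $G$. If every subgroup $K$ with $C\le K\le G$ and $\beta(K)=0$ is bi-orderable, then $C$ is relatively convex.*

Call a subgroup of a free product *relatively $m$-generated* if it is generated by $m$ subgroups, each of which is cyclic or conjugate into a factor.

**Theorem E.** *In a free product of left-orderable groups, the hull of a relatively $m$-generated subgroup is relatively $m$-generated. Hence every maximal relatively $m$-generated subgroup is relatively convex.*

The case $m=1$ is essentially the Chen–Lodha stacking theorem, with a different proof. The case of infinite cyclic factors is again the theorem of [ADS].

A left order is *isolated* if it is determined by the signs of finitely many elements. Isolated left orders are known not to exist on non-abelian free groups [Mc, N], nontrivial free products [R], and closed hyperbolic surface groups [ABR]. Alonso and Brum [AB] added certain cyclic amalgams and one-relator groups. They asked whether a one-relator group on three or more generators can have an isolated left order [AB, Question 1]. The next theorem shows that it cannot.

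**Theorem F.** *If $\beta(G)>0$, then $G$ has no isolated left order. This applies to every group with a finite presentation of deficiency at least two.*

To my knowledge, these results are new outside the special cases just indicated and the case of bi-orderable $G$ in Corollary D, which is elementary.

### Method and credit

We first prove a Nakayama lemma for $\ell^2(G)$. Its proof is the wandering subspace argument of Helson and Lowdenslager [HL], and its $1\times1$ case is due to Linnell [Li]. We then turn this lemma into an equivariant valuation, using an alternative for systems of max–min inequalities. For translations of the real line, alternatives of this kind are familiar from mean payoff games [AGG]; we need one for arbitrary order automorphisms. The valuation gives the order. The use of $\mathcal U(G)$-valued cocycles to study subgroups follows Peterson and Thom [PT].

## 2. Preliminaries

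### Hulls

The relatively convex subgroups of $G$ are exactly the point stabilizers of order-preserving actions of $G$ on ordered sets. They are closed under arbitrary intersections: well-order the index set and order the product of the coset spaces lexicographically. So hulls exist.

Relative convexity is also transitive [ADS, Definitions 3]. It follows that:

> $(*)$ If $K$ is the hull of $H$ in $G$, then the only relatively convex subgroup of $K$ containing $H$ is $K$.

For Theorem C we use the following result.

**Relative Burns–Hale theorem** [ADS, Theorem 5]. *Let $H\le\Gamma$. Suppose that for each nonempty finite $X\subseteq\Gamma\setminus H$, some proper relatively convex subgroup of $\langle X\rangle$ contains $\langle X\rangle\cap H$. Then $H$ is relatively convex in $\Gamma$.*

### Cocycles

A *cocycle* with values in a left $G$-module $V$ is a map $c:G\to V$ satisfying $c(gh)=c(g)+gc(h)$. It defines an affine action
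$$g*u=gu+c(g).$$
The zero set of $c$ is the stabilizer of $0$. An element $g$ fixes $p\in V$ exactly when $c(g)=(1-g)p$.

### Affiliated operators

We use the following standard facts about the ring $\mathcal U(G)\supseteq\mathbb CG$; see [Lü, Chapters 6 and 8].

* **(U1)** A matrix in $M_n(\mathbb CG)$ that acts injectively on $\ell^2(G)^n$ is invertible in $M_n(\mathcal U(G))$.
* **(U2)** Every left $\mathcal U(G)$-module has a dimension in $[0,\infty]$. Dimension is additive on short exact sequences, and $\dim\mathcal U(G)=1$.
* **(U3)** For $H\le G$, the dimension of $\operatorname{Tor}^{\mathbb ZH}_i(\mathcal U(G),\mathbb Z)$ is the $i$-th $\ell^2$-Betti number of $H$. For $i=0$ and $H$ infinite, it is zero.

Let $\Delta(H)$ be the augmentation ideal of $\mathbb ZH$. The Tor sequence of $0\to\Delta(H)\to\mathbb ZH\to\mathbb Z\to0$ gives
$$\dim\bigl(\mathcal U(G)\otimes_{\mathbb ZH}\Delta(H)\bigr)=\beta(H)+1\qquad\text{for infinite }H\le G. \tag{1}$$

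## 3. A Nakayama lemma

Fix a left order on $G$, with positive cone $P=\{g:g>1\}$. Let $\mathbb R[P]$ be the real span of $P$ in $\mathbb RG$. Consider the following property of a left $\mathbb RG$-module $V$.

> **(N)** If $n\ge1$, $B\in M_n(\mathbb R[P])$, and a column $f\in V^n$ satisfies $f=Bf$, then $f=0$.

**Lemma 1.** *The module $\ell^2(G)$ satisfies* (N).

*Proof.* View $\mathcal H=\ell^2(G)^n$ as a space of functions $G\to\mathbb C^n$, with the unitary action $(g\xi)(x)=\xi(g^{-1}x)$. Let $r_1,\dots,r_n\in\mathcal H$ be the rows of $\mathrm{Id}-B$. Then $r_i$ is supported in $P\cup\{1\}$, and $r_i(1)$ is the $i$-th standard basis vector $e_i$.

We first show that the translates $gr_i$, for $g\in G$ and $1\le i\le n$, span a dense subspace of $\mathcal H$. Put
$$W_+=\overline{\operatorname{span}}\{gr_i:g\in P,\ 1\le i\le n\},\qquad W=W_++\operatorname{span}\{r_1,\dots,r_n\}.$$
Every element of $W_+$ vanishes at $1$, so the $r_i$ are linearly independent modulo $W_+$. Hence $E=W\cap W_+^\perp$ has dimension $n$. Choose an orthonormal basis $\xi_1,\dots,\xi_n$ of $E$.

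For $g\in P$ we have $gE\subseteq gW\subseteq W_+$, so $gE\perp E$. If $g\ne h$, then one of $g^{-1}h$ and $h^{-1}g$ lies in $P$, so $gE\perp hE$. Thus the family $(g\xi_i)_{g,i}$ is orthonormal.

Let $M$ be its closed span and $\Pi$ the orthogonal projection onto $M$. Let $\delta_j\in\mathcal H$ take the value $e_j$ at $1$ and vanish elsewhere. Then
$$\sum_{j=1}^n\|\Pi\delta_j\|^2=\sum_{i,j,g}|\langle\delta_j,g\xi_i\rangle|^2=\sum_{i=1}^n\|\xi_i\|^2=n.$$
Each $\delta_j$ is a unit vector, so each $\delta_j$ lies in $M$. As $M$ is $G$-invariant, $M=\mathcal H$. Since $M$ lies in the closed span of the $gr_i$, the density claim follows.

Now suppose that $(\mathrm{Id}-B)f=0$. Define a bounded linear functional on $\mathcal H$ by
$$L(\xi)=\sum_{j=1}^n\sum_{x\in G}\xi(x)_j\,f_j(x^{-1}).$$
Then $L(gr_i)$ is the value at $1$ of $g\,((\mathrm{Id}-B)f)_i$, which is zero. By density $L=0$, and so $f=0$. ∎

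**Corollary 2.** *Every direct product of copies of $\ell^2(G)$, and every left $\mathcal U(G)$-module, satisfies* (N). *Moreover, $1-g$ is invertible in $\mathcal U(G)$ for all $g\ne1$.*

*Proof.* Property (N) passes to products. By Lemma 1 and (U1), each matrix $\mathrm{Id}-B$ is invertible over $\mathcal U(G)$, which gives (N) for $\mathcal U(G)$-modules. In particular, $1-g$ is invertible for $g>1$. For $g<1$, use $1-g=-g(1-g^{-1})$. ∎

## 4. An alternative for max–min systems

Let $\Omega$ be a densely ordered set. Adjoin endpoints $\pm\infty$, fixed by all order automorphisms of $\Omega$. Let $I$ be a finite set indexing variables $x_i$.

A *term* is either a constant in $\Omega$ or an expression $\varphi(x_j)$, where $j\in I$ and $\varphi$ is an order automorphism of $\Omega$. A *clause* is the minimum of a nonempty finite set of terms. A *system* is a family $(F_i)_{i\in I}$ in which each $F_i$ is the maximum of a finite set of clauses. The empty maximum is $-\infty$. Each $F_i$ is nondecreasing in every variable.

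Given a system, call

* $a\in(\Omega\cup\{-\infty\})^I$ *low* if $a_i<F_i(a)$ whenever $a_i\ne-\infty$;
* $b\in(\Omega\cup\{+\infty\})^I$ *high* if $b_i\ge F_i(b)$ for all $i$.

**Lemma 3.** *For every system, every $i\in I$ and every $e\in\Omega$, there is a low vector $a$ with $a_i=e$ or a high vector $b$ with $b_i=e$.*

*Proof.* Monotonicity gives three observations.

1. The coordinatewise maximum of finitely many low vectors is low. This includes the empty maximum, with all entries $-\infty$.
2. The coordinatewise minimum of finitely many high vectors is high. This includes the empty minimum, with all entries $+\infty$.
3. If $a$ is low and $a_j\in\Omega$, we can strictly increase $a_j$ and keep $a$ low. Indeed, by density we can replace $a_j$ with an element strictly between $a_j$ and $F_j(a)$.

We use induction on $|I|$. Substitute $x_i=e$ in the functions $F_j$ with $j\ne i$. This gives a system on $I'=I\setminus\{i\}$.

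For each term $\varphi(x_j)$ that occurs in $F_i$ and has $j\ne i$, apply the induction hypothesis to the smaller system, the index $j$ and the value $\varphi^{-1}(e)$. (If $|I|=1$, there are no such terms.) Using observation 3, we obtain either a low vector $a'$ with $\varphi(a'_j)>e$, or a high vector $b'$ with $\varphi(b'_j)=e$.

Take the maximum of all the low vectors obtained and the minimum of all the high vectors obtained. Extend both by the entry $e$ in position $i$, and call the results $a$ and $b$. By observations 1 and 2, $a$ satisfies the condition for being low, and $b$ the condition for being high, at every index in $I'$.

Every term $\tau$ of $F_i$ satisfies
$$\tau(a)>e\quad\text{or}\quad\tau(b)\le e. \tag{2}$$
For terms in a variable $x_j$ with $j\ne i$, this holds by construction. For the other terms it holds because $\tau(a)=\tau(b)$.

If $F_i(b)\le e$, then $b$ is high. Otherwise, some clause of $F_i$ has all its terms greater than $e$ at $b$. By (2), these terms are also greater than $e$ at $a$. Then $F_i(a)>e$, and $a$ is low. ∎

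## 5. Valuations and orders

We keep the left order on $G$. Let $\Lambda$ be an ordered set with a free, order-preserving $G$-action, and suppose that $\Lambda$ contains $G$ as an ordered $G$-subset.

A *valuation* on a left $\mathbb RG$-module $V$ is a map $v:V\to\Lambda\cup\{\infty\}$, for some such $\Lambda$, satisfying
$$v(0)=\infty,\qquad v(\lambda gf)=g\,v(f),\qquad v(f+f')\ge\min\{v(f),v(f')\}$$
for all $\lambda\in\mathbb R\setminus\{0\}$, $g\in G$ and $f,f'\in V$. Nonzero vectors are allowed to have value $\infty$. As usual, the last inequality is an equality when $v(f)\ne v(f')$.

**Proposition 4.** *Suppose that $V$ satisfies* (N). *For every nonempty finite $S\subseteq V\setminus\{0\}$, there is a valuation $v$ on $V$ such that $\min_{f\in S}v(f)$ is the identity element $1\in G$.*

*Proof.* By a *relation* we mean a valid equation
$$f=\sum_{k=1}^r\lambda_kg_kf_k,\qquad r\ge1,\quad f,f_k\in V\setminus\{0\},\quad\lambda_k\in\mathbb R,\quad g_k\in G. \tag{3}$$

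**Step 1: finitely many relations.** Let $\mathcal R$ be a finite set of relations. We construct $w_{\mathcal R}:V\to G\cup\{\infty\}$ such that $w_{\mathcal R}(0)=\infty$, the minimum of $w_{\mathcal R}$ on $S$ is $1$, and
$$w_{\mathcal R}(f)\ge\min_k g_kw_{\mathcal R}(f_k)\quad\text{for every relation (3) in }\mathcal R. \tag{4}$$

Let $X$ consist of $S$ and all the vectors $f,f_k$ occurring in $\mathcal R$. Order $\Omega=G\times\mathbb Q$ lexicographically, comparing the $G$-coordinates first. This order is dense, and $G$ acts on the first coordinate by order automorphisms.

Define a system on $X\sqcup\{\bullet\}$ as follows. Put $F_\bullet=\min_{f\in S}x_f$. For $f\in X$, let $F_f$ be the maximum of these clauses:

* $\min_k g_kx_{f_k}$, for each relation (3) in $\mathcal R$ with left side $f$;
* $x_\bullet$, if $f\in S$.

Put $e=(1,0)$. We claim that there is no low vector $a$ with $a_\bullet=e$.

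Suppose that there is one. Then $a_f>e$ for every $f\in S$, so $J=\{f\in X:a_f\ne-\infty\}$ is nonempty. For $f\in J$, some clause of $F_f$ exceeds $a_f$ at $a$. This cannot be the clause $x_\bullet$, since $a_\bullet<a_f$ for $f\in S$. So for each $f\in J$ we can choose a relation (3) with
$$a_f<g_ka_{f_k}\quad\text{for all }k. \tag{5}$$
In particular, every $f_k$ lies in $J$.

For $f\in J$, write $a_f=(h_f,q_f)$ and put $u_f=h_f^{-1}f\ne0$. The chosen relation becomes
$$u_f=\sum_k\lambda_k\gamma_ku_{f_k},\qquad\gamma_k=h_f^{-1}g_kh_{f_k}.$$
By (5), for each $k$ either $\gamma_k\in P$, or $\gamma_k=1$ and $q_f<q_{f_k}$. Therefore the column $u=(u_f)_{f\in J}$ satisfies
$$u=Tu+Bu,$$
where $B$ has entries in $\mathbb R[P]$, and $T$ is a real matrix with $T_{ff'}=0$ unless $q_f<q_{f'}$. The matrix $T$ is nilpotent, so $u=(\mathrm{Id}-T)^{-1}Bu$. The entries of $(\mathrm{Id}-T)^{-1}B$ lie in $\mathbb R[P]$, so (N) gives $u=0$. This contradiction proves the claim.

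By Lemma 3, there is a high vector $b$ with $b_\bullet=e$. The inequality at $\bullet$ gives $\min_{f\in S}b_f\le e$, and the clauses $x_\bullet$ give the reverse inequality.

Let $w_{\mathcal R}(f)$ be the $G$-coordinate of $b_f$ if $f\in X$ and $b_f\ne+\infty$, and let it be $\infty$ otherwise. The projection $\Omega\to G$ is nondecreasing and equivariant, so $w_{\mathcal R}$ has the required properties.

**Step 2: all relations.** On the set of all finite sets of relations, choose an ultrafilter that contains $\{\mathcal R:\rho\in\mathcal R\}$ for every relation $\rho$. This is possible because these sets have the finite intersection property.

Let $\Lambda$ be the corresponding ultrapower of the ordered set $G$. The diagonal action of $G$ on $\Lambda$ is free and order-preserving, and the constant families form a copy of $G$. The ultrapower of $G\cup\{\infty\}$ is $\Lambda\cup\{\infty\}$.

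Let $v(f)$ be the class of $(w_{\mathcal R}(f))_{\mathcal R}$. Then $v(0)=\infty$, and $\min_Sv=1$ because $S$ is finite. Moreover, $v$ satisfies the inequality in (4) for every relation.

This gives $v(f+f')\ge\min\{v(f),v(f')\}$ and $v(\lambda gf)\ge gv(f)$, the cases involving a zero vector being trivial. Applying the second inequality to $f=\lambda^{-1}g^{-1}(\lambda gf)$ shows that it is an equality. ∎

### From valuations to signs

Let $v$ be a valuation on $V$. For $\omega\in\Lambda$, consider the real vector space
$$\operatorname{gr}_\omega V=\{f:v(f)\ge\omega\}\big/\{f:v(f)>\omega\}.$$
Each $g\in G$ induces an isomorphism $\operatorname{gr}_\omega V\to\operatorname{gr}_{g\omega}V$.

There is a $G$-invariant family of vector space orders on these spaces. To construct one, choose a point $\omega$ in each $G$-orbit, order $\operatorname{gr}_\omega V$ lexicographically using a basis, and translate. This is well defined because $G$ acts freely on $\Lambda$.

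Given any such family, define $\sigma:V\to\{-1,0,1\}$ as follows. If $v(f)=\infty$, put $\sigma(f)=0$. Otherwise, let $\sigma(f)$ be the sign of the nonzero class of $f$ in $\operatorname{gr}_{v(f)}V$. Then:

* **(S1)** $\sigma(\lambda gf)=\operatorname{sgn}(\lambda)\,\sigma(f)$.
* **(S2)** If $\sigma(f)=\sigma(f')=0$, then $\sigma(f+f')=0$.
* **(S3)** If $\sigma(f)=1$ and $\sigma(f')\ge0$, then $\sigma(f+f')=1$.

The first two properties are immediate. For (S3), suppose first that $v(f)\ne v(f')$. Then $f+f'$ has the sign of the summand of smaller value, and that sign is $1$. If $v(f)=v(f')$, then the class of $f+f'$ in $\operatorname{gr}_{v(f)}V$ is a sum of two positive elements, so it is positive.

### Proof of Theorem B

Fix a left order on $G$. By Corollary 2, $V$ satisfies (N). For each nonzero $f\in V$, apply Proposition 4 with $S=\{f\}$. We obtain a function $\sigma_f$ satisfying (S1)–(S3), with $\sigma_f(f)\ne0$.

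Well-order this family of functions. Declare a nonzero $u\in V$ to be positive if the first nonzero value $\sigma_f(u)$ is $1$. By (S1), exactly one of $u$ and $-u$ is positive, and positivity is preserved by $G$ and by positive scalars. By (S2) and (S3), a sum of positive vectors is positive. This defines the required order.

Now let $c:\Gamma\to V$ be a cocycle. Both $G$ and the translations of $V$ preserve the order, so the affine action of $\Gamma$ preserves it too. The zero set of $c$ is the stabilizer of $0$, so it is relatively convex. ∎

## 6. Relatively convex subgroups

**Lemma 5.** *Let $H\le K$ be infinite groups with $\beta(H)<\beta(K)$. Then some nonzero cocycle from $K$ to a $\mathcal U(K)$-module vanishes on $H$.*

*Proof.* Let $M$ be the cokernel of the natural map
$$\mathcal U(K)\otimes_{\mathbb ZH}\Delta(H)\longrightarrow\mathcal U(K)\otimes_{\mathbb ZK}\Delta(K).$$
By (1) and (U2), $M\ne0$. Let $c(k)\in M$ be the class of $1\otimes(1-k)$. This is a cocycle vanishing on $H$. Its values generate $M$, so it is nonzero. ∎

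**Proof of Theorem A.** If $H$ is trivial, then $K$ is trivial, because $G$ is left-orderable. Otherwise $H$ is infinite.

Suppose that $\beta(K)>\beta(H)$. The group $K$ is left-orderable. By Lemma 5 and Theorem B, it has a proper relatively convex subgroup containing $H$. This contradicts $(*)$.

If $H$ is maximal subject to $\beta\le t$, then $\beta(K)\le t$ forces $K=H$. ∎

**Proof of Theorem C.** Given $X$, let $Z$ be the zero set of the cocycle in the hypothesis. By Theorem B, $Z$ is a proper relatively convex subgroup of $\langle H,X\rangle$ containing $H$. In particular, $X\not\subseteq Z$.

The subgroup $Z\cap\langle X\rangle$ is therefore proper in $\langle X\rangle$, and it contains $H\cap\langle X\rangle$. It is relatively convex in $\langle X\rangle$, being a point stabilizer for the action on $\langle H,X\rangle/Z$. The relative Burns–Hale theorem now applies.

The last assertion is clear if $H$ is trivial. Otherwise, take $Q=K$ and use Lemma 5. ∎

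**Proof of Corollary D.** Let $K$ be the hull of $C=\langle z\rangle$. By Theorem A, $\beta(K)=0$, so $K$ has a bi-invariant order. Conjugation preserves this order, so the centralizer of each element of $K$ is relatively convex in $K$.

By $(*)$, the centralizer of $z$ in $K$ is $K$. Thus every centralizer in $K$ contains $C$, and a second application of $(*)$ shows that $K$ is abelian.

If $k\in K$ has a nonzero power in $C$, then $\langle k,z\rangle$ is a finitely generated torsion-free abelian group of rank at most one. It is therefore cyclic, and $k\in C$ by maximality. So $K/C$ is torsion-free abelian, and hence orderable. By $(*)$, $K=C$. ∎

**Proof of Theorem E.** Let $G$ be the free product of the left-orderable groups $A_i$. Then $G$ is left-orderable; see [ADS, §3]. Let $H=\langle H_1,\dots,H_m\rangle$, where each $H_s$ is cyclic or conjugate into a factor. Let $K$ be the hull of $H$.

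By the Kurosh subgroup theorem, $K$ is a free product of nontrivial subgroups $K_j$, $j\in J$, each infinite cyclic or conjugate into some $A_i$. Moreover, the decomposition can be chosen so that every nontrivial intersection $K\cap gA_ig^{-1}$ is conjugate in $K$ to some $K_j$. It suffices to show that $|J|\le m$.

Let $V$ be the free $\mathcal U(K)$-module with basis $(e_j)_{j\in J}$. By the universal property of the free product, there is a cocycle $c:K\to V$ with
$$c(k)=(1-k)e_j\qquad(k\in K_j).$$
In the associated affine action, $K_j$ fixes $e_j$. So every subgroup of $K$ that is conjugate into some $A_i$ has a fixed point. Every $k\ne1$ also has a fixed point, namely $(1-k)^{-1}c(k)$, by Corollary 2. Hence each $H_s$ fixes some $p_s\in V$.

Let $W$ be the $\mathcal U(K)$-submodule generated by $p_1,\dots,p_m$. For $h\in H_s$ we have $c(h)=(1-h)p_s\in W$. So the induced cocycle $K\to V/W$ vanishes on $H$. By Theorem B and $(*)$, it vanishes on $K$.

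Taking $1\ne k\in K_j$ gives $e_j=(1-k)^{-1}c(k)\in W$. Thus $V=W$, and (U2) gives $|J|\le m$. ∎

**Example.** An $m$-generated group has $\beta\le m-1$ for $m\ge1$, by (1). So if $G$ is left-orderable and $1\le m<\beta(G)+1$, then any $m$ elements of $G$ lie in a proper relatively convex subgroup.

For instance, let $G$ be a free product of $n\ge2$ nontrivial, finitely generated, perfect left-orderable groups; see [CL] for examples of such factors. Then $\beta(G)\ge n-1$, so any $n-1$ elements lie in a proper relatively convex subgroup. Since $G$ has no homomorphism onto $\mathbb Z$, the indicability criterion of [ADS] does not give this.

**The hypothesis of left-orderability.** An invariant order on $\ell^2(G)$ restricts to a left order on its standard basis. So the existence of such an order characterizes left-orderable groups.

Theorem A also fails for general torsion-free groups. Take $G=A*\langle z\rangle$, with $z$ of infinite order and $A$ torsion-free but not left-orderable. By the Kurosh theorem, every subgroup properly containing $\langle z\rangle$ is a free product of two infinite groups, so it has $\beta\ge1$. Thus $\langle z\rangle$ is maximal subject to $\beta=0$. But $A$ has a free orbit in $G/\langle z\rangle$, so this coset space has no invariant order.

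## 7. Isolated orders

**Proof of Theorem F.** Suppose that $\beta(G)>0$, so that $G$ is infinite. Fix a left order $<$ on $G$ and a finite set $Y\subseteq G\setminus\{1\}$. We construct two distinct left orders that give each element of $Y$ the same sign as $<$ does.

**Step 1: an affine action.** Let $V=\mathcal U(G)\otimes_{\mathbb ZG}\Delta(G)$, with the cocycle $c(g)=1\otimes(1-g)$. By Corollary 2, each $g\ne1$ has a unique fixed point $p(g)=(1-g)^{-1}c(g)$ for the affine action. Uniqueness gives
$$p(kgk^{-1})=k*p(g)\qquad(k\in G).$$

The map $p$ is not constant. Otherwise its value would generate $V$, whereas $\dim V=\beta(G)+1>1$ by (1). Enlarge $Y$ so that $p$ is not constant on $Y$.

Choose $g_0\in Y$, and replace $c(g)$ by the cocycle $c(g)-(1-g)p(g_0)$. This translates all fixed points by $-p(g_0)$, so we may assume that $p(g_0)=0$.

**Step 2: a valuation.** Apply Proposition 4 to $S=p(Y)\setminus\{0\}$. We obtain a valuation $v$ with $v(p(g))\ge1$ for all $g\in Y$, and $v(p(g_1))=1$ for some $g_1\in Y$. Since $c(g)=p(g)-gp(g)$, we have
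$$v(c(g))\ge\min\{1,g\}\qquad(g\in Y). \tag{6}$$

Choose $k\in G$ with $k<1$. The vector
$$p(kg_1k^{-1})-p(kg_0k^{-1})=k\,p(g_1)$$
has value $k<1$. So for some $h\in\{kg_0k^{-1},kg_1k^{-1}\}$, the value $\eta=v(p(h))$ is less than $1$.

Since $h\ne1$ and $G$ acts freely on $\Lambda$, we have $h\eta\ne\eta$. Also $h\eta<h$. Therefore
$$v(c(h))=\min\{\eta,h\eta\}<\min\{1,h\}. \tag{7}$$

**Step 3: two orders.** On $V'=\mathbb RG\oplus V$, define a valuation and a cocycle by
$$v'(a,u)=\min\{\min\operatorname{supp}a,\ v(u)\},\qquad c'(g)=(1-g,\ c(g)),$$
where $\min\operatorname{supp}0=\infty$. We have
$$\operatorname{gr}_\omega V'=\begin{cases}\mathbb R\omega\oplus\operatorname{gr}_\omega V&\text{if }\omega\in G,\\ \operatorname{gr}_\omega V&\text{if }\omega\in\Lambda\setminus G.\end{cases}$$

Fix a $G$-invariant family of orders on the spaces $\operatorname{gr}_\omega V$. For $\varepsilon\in\{+,-\}$, order $\operatorname{gr}_\omega V'$ as follows. If an element has a nonzero $\mathbb R\omega$-component, its sign is the sign of the coefficient of $\omega$. Otherwise, its sign is $\varepsilon$ times its sign in $\operatorname{gr}_\omega V$.

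Both families of orders are $G$-invariant. By Section 5, they give functions $\sigma_+$ and $\sigma_-$ on $V'$ satisfying (S1)–(S3). Put
$$P_\varepsilon=\{g\in G:\sigma_\varepsilon(c'(g))=1\}.$$

The cocycle identity, (S1) and (S3) show that $P_\varepsilon$ is closed under multiplication. For $g\ne1$ we have $v'(c'(g))\ne\infty$ and $c'(g^{-1})=-g^{-1}c'(g)$. So exactly one of $g$ and $g^{-1}$ lies in $P_\varepsilon$. Also $1\notin P_\varepsilon$. Hence $P_\varepsilon$ is the positive cone of a left order.

For $g\in Y$, inequality (6) shows that $\sigma_\varepsilon(c'(g))$ is the coefficient of $\min\{1,g\}$ in $1-g$. This coefficient is $1$ if $g>1$, and $-1$ if $g<1$. So both orders give the elements of $Y$ their original signs.

By (7), the class of $c'(h)$ in its graded piece is a nonzero element of the summand coming from $V$. So $\sigma_+(c'(h))=-\sigma_-(c'(h))\ne0$, and $P_+\ne P_-$. Thus $<$ is not isolated.

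Finally, suppose that $G$ has a presentation with $d$ generators and $r$ relators, where $d-r\ge2$. Then $G$ is infinite, and there is an exact sequence
$$(\mathbb ZG)^r\to(\mathbb ZG)^d\to\Delta(G)\to0.$$
By (1), $\beta(G)\ge d-r-1>0$. ∎

In particular, if $\beta(G)>0$, then no positive cone of $G$ is finitely generated as a semigroup. If $G$ is also countable and left-orderable, then its space of left orders is a Cantor set. This applies to every torsion-free group $\langle x_1,\dots,x_d\mid w\rangle$ with $d\ge3$, since such groups are left-orderable [Br, BH].
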